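\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mbox{\textsc{opt}}}
\newcommand{\ALG}{\mbox{\textsc{alg}}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight online bounds for a memory allocation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online bin packing where items can be cut into parts, and a bin has
room for at most $k$ parts. This models the allocation of memories with $k$
ports to processors. NEXT FIT has competitive ratio $2-1/k$ for this problem.
For every $k\geq3$, we give a deterministic online algorithm with asymptotic
competitive ratio at most $4/3$. This is optimal for every even $k\geq4$, also
among randomized algorithms, and it is within $4/(9k^2+3)$ of optimal for odd
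$k$. We also show that no online algorithm achieves $4/3$ for $k=2$, and that
the best absolute ratio of a deterministic online algorithm tends to 2 as $k$
grows.
\end{abstract}

\section{Introduction}

Processors that work in parallel must divide the available memory among
themselves. Private memories waste space when the demands are uneven, whereas
one common memory is slow. As a compromise, Chung et al.~\cite{CGMV06} proposed
to use many memories with two ports each. Epstein and van Stee~\cite{ES11}
considered memories with $k$ ports for any $k\geq2$.

The resulting problem is a variant of bin packing. The input consists of items
with positive sizes $s_1,s_2,\dots$, which may exceed 1. An item can be cut
into any number of parts. A bin has capacity 1 and has $k$ \emph{slots}, and
each part that is placed in it occupies one slot. The goal is to minimize the
number of bins. Since item $i$ needs at least $\lceil s_i\rceil$ slots, the
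optimal cost satisfies~\cite{ES11}
\begin{equation}
\label{eq:L}
\OPT\geq L:=\max\Big\{\sum_i s_i,\ \frac1k\sum_i\lceil s_i\rceil\Big\}.
\end{equation}

In the online problem, each item has to be cut and packed before the next one
is revealed, and parts are never moved. Let $\ALG(I)$ be the number of bins
that an algorithm uses on input $I$. For a randomized algorithm this is an
expected value, and $I$ is fixed in advance. The \emph{absolute competitive
ratio} is the supremum of $\ALG(I)/\OPT(I)$ over all inputs. The
\emph{asymptotic competitive ratio} $\R$ is the limit superior of this quotient
as $\OPT(I)\to\infty$, with $k$ fixed. Unless we say otherwise, competitive
ratios are asymptotic.

The offline problem is well understood. It is strongly NP-hard for every
$k\geq2$~\cite{CGMV06,ES11}. For $k=2$ there are fast algorithms with ratios
$3/2$~\cite{CGMV06} and $7/5+\eps$~\cite{ES11}. Epstein, Levin and van
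Stee~\cite{ELS12} gave an efficient approximation scheme for $k=o(n)$, where
$n$ is the number of items. Jaykrishnan and Levin~\cite{JL22} gave one for the
dual problem of minimizing the bin size.

Much less is known online. The ratio of NEXT FIT is exactly $2-1/k$ in both
measures~\cite{ES11}. (The ratio $1+1/k$ that Chedid~\cite{Ch10} states for
NEXT FIT therefore cannot hold for this online algorithm.) A manuscript of Mao
and Graham~\cite{MG}, which we know only at second hand, is reported to contain
asymptotic upper bounds of $1.498$ for $k=2$, $3/2$ for $k=3$ and $2-2/k$ for
$k\geq4$, as well as an online lower bound of roughly $1+1/k$.

If items may not be cut, we get bin packing with cardinality constraints, which
goes back to Krause, Shen and Schwetman~\cite{KSS75}. Babel et
al.~\cite{BCKK04} gave a 2-competitive algorithm for it, and Balogh et
al.~\cite{BBDEL20} proved that the best deterministic ratio tends to 2 as $k$
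grows.

The work that is closest to ours concerns two-dimensional vector packing. Azar,
Cohen, Fiat and Roytman~\cite{ACFR16} achieve online ratios arbitrarily close
to the optimal value $4/3$ if the vectors are sufficiently small or can be
divided freely; see also~\cite{ACR17}. An item of size $s$ resembles the vector
$(s,1/k)$, and from their result one can derive ratios for our problem that
tend to $4/3$ as $k\to\infty$. For a fixed $k$, however, these vectors are not
small. They cannot be divided freely either, because every cut costs a whole
additional slot.

\paragraph{Our results}
Our main result is a deterministic online algorithm which uses at most
$\frac43L+o(L)$ bins for every $k\geq3$ (Theorem~\ref{th:main}). We prove a
lower bound of $k^2/(k^2-\lfloor k^2/4\rfloor)$ for randomized algorithms
(Theorem~\ref{th:lb}). Hence the optimal competitive ratio $\R_k$, with or
without randomization, satisfies
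\[
\R_k=\frac43\quad\mbox{for even }k\geq4,\qquad\qquad
\frac43-\frac4{9k^2+3}\leq\R_k\leq\frac43\quad\mbox{for odd }k\geq3 .
\]
As a guarantee relative to $L$, the factor $4/3$ is optimal for all $k\geq3$.

Both the condition $k\geq3$ and the lower order term are needed. We show that
$\R_2>4/3$ (Theorem~\ref{th:two}), and that the best absolute ratio of a
deterministic algorithm tends to 2 for large $k$ (Theorem~\ref{th:abs}).

\section{Lower bounds}
\label{sec:lb}

The first construction is a discrete version of the two-phase input for vector
packing in~\cite{ACR17}.

\begin{theorem}
\label{th:lb}
For $k\geq2$, every deterministic or randomized online algorithm has
competitive ratio at least $k^2/(k^2-\lfloor k^2/4\rfloor)$.
\end{theorem}
\begin{proof}
Let $j=\lfloor k/2\rfloor$ and let $N$ be a large multiple of $2k$. Phase 1
consists of $(k-j)N$ items of size $1/(kN)$. Phase 2 consists of $jN$ items of
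size $(1-1/N)/j$. The optimal cost is $(k-j)N/k$ after phase 1. It is $N$ after
phase 2, since $k-j$ items of the first kind fit together with $j$ items of the
second kind.

Let $b_i$ be the number of bins that the algorithm has after phase $i$. Phase 1
leaves at most $kb_1-(k-j)N$ free slots, and each of them receives a part of
size at most $1/j$. The items of phase 2 have total size $N-1$, so
\[
b_2\geq b_1+N-1-\frac{kb_1-(k-j)N}{j},\qquad\mbox{that is,}\qquad
(k-j)b_1+jb_2\geq kN-j .
\]
Taking expectations and letting $N\to\infty$ gives $\R\,((k-j)^2/k+j)\geq k$.
Thus $\R\geq k^2/(k^2-j(k-j))$, and $j(k-j)=\lfloor k^2/4\rfloor$.
\end{proof}

For odd $k$ we can also use this input with $j=k/2$. Then $L=N/2$ after phase 1
and $L=N$ after phase 2. The same calculation shows that no online algorithm
guarantees $cL+o(L)$ bins with $c<4/3$.

\begin{theorem}
\label{th:two}
For $k=2$, every deterministic or randomized online algorithm has competitive
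ratio at least $404/301>1.342$.
\end{theorem}
\begin{proof}
Let $N$ be a large multiple of 26 and let $\tau=1/N^2$. Phase 1 has $N$ items
of size $\tau$. Phase 2 has one item of size $N(1-\tau)$. Phase 3 has $14N/13$
items of size $1/14$ and $N$ items of size $1-\tau$. The optimal costs after
the first two phases are $N/2$ and $N$. After phase 3, $27N/13$ bins suffice:
combine each item of size $1-\tau$ with one of size $\tau$, and each item of
size $1/14$ with a part of the item from phase 2.

Define $b_i$ as before. After phase 1, at least $N-b_1$ bins have no free slot.
The item of phase 2 goes into other bins, so the total free space that can
still be used after phase 2 is at most $\rho:=b_1+b_2-2N+1$. For an item $i$ of
phase 3, let $z_i$ be the amount of it that is packed into this space.

We describe the bins that are opened in phase 3 by a graph, as
in~\cite{CGMV06}. The nodes are the $27N/13$ items of phase 3, and each new bin
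is an edge or a loop on the items that it contains. The number of edges is at
least the number of nodes minus the number of components that are trees. A tree
with $c$ nodes has $c-1$ bins, so its items satisfy
\begin{equation}
\label{eq:tree}
\sum_i(1-s_i+z_i)\geq1 .
\end{equation}
Give item $i$ the weight $7(z_i+\tau)$, plus $1/2$ if its size is $1/14$. Then
each tree has weight at least 1. This is clear if it contains two items of size
$1/14$. If it contains exactly one, (\ref{eq:tree}) gives
$\sum(z_i+\tau)\geq1/14$, and if it contains none, (\ref{eq:tree}) gives
$\sum(z_i+\tau)\geq1$. So there are at most $7N/13+7\rho+O(1)$ trees, and
$b_3\geq b_2+20N/13-7\rho-O(1)$. Substituting $\rho$, we get
\[
7b_1+6b_2+b_3\geq\frac{202}{13}N-O(1).
\]
Therefore $\R\,(7/2+6+27/13)\geq202/13$, which means $\R\geq404/301$.
\end{proof}

The next theorem explains why we use the asymptotic measure.

\begin{theorem}
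\label{th:abs}
For every integer $t\geq1$ and all sufficiently large $k$, every deterministic
online algorithm has absolute competitive ratio at least $2-1/t$.
\end{theorem}
\begin{proof}
We may assume that $\ALG\leq2\,\OPT-1$ on every nonempty input. In this proof,
hidden constants depend only on $t$. Let $\eta_i=k^{-3^{-i}}$, so that
$\eta_0=1/k$ and $\eta_{i-1}=\eta_i^3$. The input has $t$ rounds. The items of
round $i$ have size $\eta_i/k$ if $i$ is odd, and size $1/(\eta_ik)$ if $i$ is
even. The round continues as long as the number $n$ of all items stays at most
$i(k-1)$ and their total size $S$ stays at most $i$. By Lemma~\ref{lem:fit}
below, $\OPT\leq i$ after round $i$.

Let the \emph{mass} of an item of size $s$ be $\max\{s,1/k\}$, and divide it
proportionally among its parts. An item of round $i$ has mass at most
$\eta_{i-1}$. If round $i$ has total mass $m$, it increases one of $n/k$ and
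$S$ by $m$ and the other by $\eta_im$, and these roles alternate. By induction,
the first quantity is $i-O(\eta_{i-1})$ after round $i$ and the other is
$i-1\pm O(\eta_i)$. Thus round 1 has mass $1-\eta_0$, and round $i+1$ has mass
at least $2-O(\eta_i)$.

Let the \emph{level} of a bin be the maximum of its load and the fraction of
its slots that are occupied. If a bin receives mass $m$ in round $i$, its level
increases by at least $\eta_im$ and is at least $m$ afterwards. We claim that
after round $i$ the algorithm has $2i-1$ bins, each of level
$1-O(\eta_{i-1})$. This holds for $i=1$. In round $i+1$, the existing bins can
receive a mass of only $O(\eta_{i-1}/\eta_{i+1})=O(\eta_i)$. At most two bins
may be opened, and each receives mass at most 1. So two bins are opened, and
both reach level $1-O(\eta_i)$. After round $t$ we have $\ALG=2t-1$ and
$\OPT\leq t$.
\end{proof}

\section{Three ways of filling bins}
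\label{sec:tools}

Before we present the algorithm, we collect the offline packings that it uses.
The first lemma is not new. The case $k=2$ appears in~\cite{CGMV06}, and the
idea of sliding a window over the sorted items is used by Beaumont et
al.~\cite{BETR13}.

\begin{lemma}
\label{lem:fit}
A set of at most $b(k-1)+1$ items can be packed into $b$ bins if its total size
does not exceed the capacity of $b$ bins.
\end{lemma}
\begin{proof}
We use induction on $b$. The case $b=1$ is clear. By adding items of size 0 and
enlarging an item, we may assume that there are $n=b(k-1)+1$ items, of total
size exactly $b$. Sort them by nondecreasing size. The first $k-1$ items have
total size at most $(k-1)b/n\leq1$, and the last $k$ have total size at least
$kb/n\geq1$. Take the first window of $k$ consecutive items with total size at
least 1. Its first $k-1$ items have total size at most 1, because they are
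either the smallest items or contained in the previous window. Put them into a
bin and fill this bin with a part of the last item of the window. This leaves
$(b-1)(k-1)+1$ items of total size $b-1$.
\end{proof}

Next we put parts of large items into free slots. What is left of an item after
this is called its \emph{remainder}; it may be 0.

\begin{lemma}
\label{lem:slots}
Suppose we have $q$ items of size $x$, and $\sigma q$ slots that can each take
a part of size $u$. Let $d=x-\sigma u$, and assume $0<d\leq U$ and $0<u\leq U$.
Then the slots can be used in such a way that one of the following holds.
\begin{itemize}
\item[(i)] The remainders have average $d$ and take at most two values, which
differ by $u$.
\item[(ii)] For some $r\in[d,u)$, a fraction $1-(r-d)/u$ of the items has
remainder $r$, and the other items have remainder 0.
\end{itemize}
In both cases the average remainder is at most $(U+d)^2/(4U)$.
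\end{lemma}
\begin{proof}
Distribute all the slots so that each item gets $\lfloor\sigma\rfloor$ or
$\lfloor\sigma\rfloor+1$ of them, and let each item fill its slots as far as it
can. Let $r=x-\lfloor\sigma\rfloor u\geq d$. The fraction of items with the
larger number of slots is $\sigma-\lfloor\sigma\rfloor=(r-d)/u$. If $r\geq u$,
all slots are filled completely and (i) holds; note that
$d\leq(U+d)^2/(4U)$. Otherwise (ii) holds, and the average remainder is
$r(u+d-r)/u\leq(u+d)^2/(4u)$. The last expression is increasing in $u$ for
$u\geq d$.
\end{proof}

Finally, we put small items into partly filled bins without leaving remainders.
For an integer $f\geq0$ and a number $t\geq0$, define
\[
a(f,t)=\begin{cases}
t&\mbox{if }t\leq f-1,\\
f-\frac1{1+g}&\mbox{if }t=f-1+g\mbox{ with }0<g<1,\\
f&\mbox{if }t\geq f.
\end{cases}
\]

\begin{lemma}
\label{lem:absorb}
Let $t$ be rational. Consider $b$ bins, each with $f$ free slots and free space
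$ty$. If $b$ is divisible by a suitable integer that depends only on $t$, these
bins can take at least $b\cdot a(f,t)$ items of size $y$.
\end{lemma}
\begin{proof}
If $t\geq f$, put $f$ items into each bin. If $t\leq f-1$, lay $bt$ items end
to end and cut this row into segments of length $ty$. Each segment consists of
at most $f$ parts. If $t=f-1+g$, put $f-1$ whole items into each bin, and let
each group of $\lceil1/g\rceil$ bins share one more item equally. This suffices
because $1/\lceil1/g\rceil\geq g/(1+g)=1-1/(1+g)$.
\end{proof}

\section{A $4/3$-competitive algorithm for $k\geq3$}
\label{sec:alg}

When an item of size $s>1$ arrives, we cut it into $\lceil s\rceil$ equal
pieces and treat them as separate items. This does not change $L$. \emph{From
now on we multiply all sizes by $k$.} A bin then has $k$ slots and capacity
$k$, and all items have size at most $k$.

\begin{definition}
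The \emph{weight} of a set of $n$ items of total size $S$ is $\max\{n,S\}/k$.
An item is \emph{small} if its size is below 1, and \emph{large} if its size is
above 1. For a parameter $D$, a \emph{block} of type $z\neq1$ is a set of
$D/|z-1|$ items of size $z$. Two types are \emph{opposite} if one is small and
the other is large.
\end{definition}

The weight of the input is $L$. A block has $n-S=D$ if its type is small, and
$S-n=D$ if its type is large. So the union of \emph{any} two blocks of opposite
types has $n=S$. This allows us to reduce the online problem to inputs that
consist of just two blocks. Such inputs are handled by the following lemma.

\begin{lemma}
\label{lem:main}
Let $k\geq3$. For every rational type $z\in(0,k]\setminus\{1\}$ there is a
packing $P_z$ of finitely many items of size $z$, called the \emph{pattern} of
$z$, with the following properties.
\begin{itemize}
\item[(a)] The number of bins in $P_z$ is at most $4/3$ times the weight of its
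items.
\item[(b)] For every opposite rational type $z'$ there is a positive integer
$D(z,z')$ such that the following holds whenever $D$ is a multiple of it. A
block of type $z$ can be packed by copies of $P_z$, and a block of type $z'$
can then be added, without moving any part, so that the total number of bins is
at most $4/3$ times the weight of the union of the two blocks.
\end{itemize}
\end{lemma}

The point is that $P_z$ does not depend on $z'$. The algorithm is shown in
Figure~\ref{fig:alg}. It has a precision parameter $h\geq1$, and it uses
$D=D_h$, a common multiple of the numbers $D(z,z')$ over all opposite types
that are multiples of $2^{-h}$. When the first item of a block arrives, the
algorithm reserves a \emph{place} for every item of that block. A place
specifies how the item is cut and which bins receive the parts. An item whose
size was rounded up uses its place with proportionally smaller parts.

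\begin{figure}[hbt]
\begin{center}
\fbox{
\begin{minipage}{0.95\textwidth}
\begin{enumerate}
\item Round the size of the new item up to a multiple $z$ of $2^{-h}$.
\item If $z=1$, pack it together with other items of this size, $k$ to a bin.
\item Else, if there is an unused place for an item of size $z$, use it.
\item Else, start a block of type $z$ as follows, and use one of its places.
\begin{enumerate}
\item If some block of an opposite type is waiting, choose one and add the new
block to its packing by Lemma~\ref{lem:main}(b). The two blocks now form a
\emph{pair}, and neither of them is waiting.
\item Otherwise, lay out the new block in new bins by copies of $P_z$. This
block is now \emph{waiting}.
\end{enumerate}
\end{enumerate}
\end{minipage}
}
\end{center}
\caption{The online algorithm for $k\geq3$}
\label{fig:alg}
\end{figure}

As an example, let $k=4$. The pattern for very small items will have three
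items per bin, so twelve of them occupy four bins. If twelve items of size
about 2 follow, four of these use the free slots and the other eight fill four
new bins. This gives 8 bins for a weight of 6.

\begin{theorem}
\label{th:main}
Let $k\geq3$. For fixed $h$, the algorithm uses at most
$\frac43(1+2^{-h})L+O(1)$ bins, where the constant depends on $k$ and $h$. If
$h$ is increased sufficiently slowly during the run, it uses at most
$\frac43L+o(L)$ bins, so its competitive ratio is at most $4/3$.
\end{theorem}

We first derive the theorem from Lemma~\ref{lem:main}. The proof of the lemma
then has two cases, depending on which block arrives first. Small values of $k$
need some extra work in both of them.

\subsection{From two blocks to arbitrary inputs}

Fill every unused place with a dummy item, and let $I'$ consist of the rounded
items and the dummy items. We divide $I'$ into groups: the pairs, the waiting
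blocks, and one group with all items of size 1. By Lemma~\ref{lem:main}, the
number of bins of each group is at most $4/3$ times its weight, apart from one
extra bin for the last group.

A block starts waiting only when no block of an opposite type is waiting. Hence
the waiting blocks are either all small or all large. All other groups have
$n=S$. So either all groups have $n\geq S$, or all groups have $S\geq n$. In
both cases \emph{the weights of the groups add up to the weight of $I'$}.

There are at most $kL$ real items, so rounding adds at most $2^{-h}L$ to the
weight. For each type, at most one block has unused places, so the weight of
the dummy items is bounded by a constant $C_h$. We find
\[
\ALG\leq\tfrac43\big((1+2^{-h})L+C_h\big)+1 .
\]

To let $h$ grow, we choose $D_{h+1}$ to be a multiple of $D_h$, and start with
$h=1$. When we pass from $h$ to $h+1$, we regroup the waiting blocks of each
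type into waiting blocks with parameter $D_{h+1}$. If the last of these is
incomplete, we complete it by further copies of the pattern. All places that
are unused at this point are given to dummy items for good. Nothing is moved,
and the waiting blocks are still all small or all large, so the argument above
remains valid.

The weight of all dummy items that exist while the precision is at most $h$ is
bounded by a constant $C'_h\geq1$ that depends only on $k$ and $h$. We pass to
$h+1$ as soon as the weight of the input seen so far reaches $(h+1)C'_{h+1}$.
Then $h\to\infty$ as $L\to\infty$, and for $h\geq2$ the dummy items have weight
at most $L/h=o(L)$. For every fixed $h_0$, only a bounded number of items
arrive before the precision is $h_0$, so rounding adds at most
$2^{-h_0}L+O(1)$ to the weight. This contribution is therefore $o(L)$ as well.
Together with (\ref{eq:L}), this proves Theorem~\ref{th:main}, given
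Lemma~\ref{lem:main}.

In the remaining subsections, $y<1<x\leq k$ are the two types. The small block
has $p=D/(1-y)$ items and the large block has $q=D/(x-1)$ items. The weight of
their union is
\begin{equation}
\label{eq:union}
(p+q)/k=(py+qx)/k .
\end{equation}
Each construction below involves finitely many numbers of items, groups and
bins, all of which are fixed rational multiples of $D$. We choose $D(z,z')$ so
that they are integers and have the divisibility that Lemma~\ref{lem:absorb}
asks for.

\subsection{The small items arrive first}

The pattern $P_y$ distributes $3k$ whole items as evenly as possible over four
bins. This satisfies (a), and the small block occupies $4p/(3k)$ bins. By
(\ref{eq:union}), we may open $b=4q/(3k)$ new bins for the large block.

Let $\lambda=1-y$. The small block leaves $p/3=\sigma q$ free slots, where
\[
\sigma=\frac{x-1}{3\lambda}.
\]
A bin with $f\geq1$ free slots has free space $k-(k-f)y=k\lambda+fy$, so each
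of its free slots can take a part of size $y+k\lambda/f$. We have
$f\leq\lceil k/4\rceil$, and this is at most $k/3$ unless $k=5$.

Assume $k\neq5$. Then every free slot can take a part of size
$u=3\lambda\leq3$, and $x-\sigma u=1$. Lemma~\ref{lem:slots} with $d=1$ and
$U=3$ gives an average remainder of at most $4/3$. So we have at most $q$
remainders, of total size at most $4q/3=bk$. If $k\geq4$, then $q\leq b(k-1)$,
and the remainders fit into $b$ bins by Lemma~\ref{lem:fit}. Two values of $k$
are left.

\paragraph{A special case: $k=3$}
The remainders still have total size at most $3b$, where $b=4q/9$, but there
may be too many of them. By Lemma~\ref{lem:fit} we are done if at most $8q/9$
of them are nonzero. We are also done if we can divide them into $q/9$ groups
of nine, each of total size at most 12, since such a group fits into four bins.

In case (i) of Lemma~\ref{lem:slots}, we spread the larger remainders as evenly
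as possible over the groups. The total sizes of the groups have average 9 and
differ by at most $u\leq3$, so they are at most 12. In case (ii) with
$r\leq4/3$, any division into groups works. In case (ii) with $r>4/3$, the
fraction of nonzero remainders is $1-(r-1)/u<8/9$.

\paragraph{A special case: $k=5$}
As above, it is enough to reach an average remainder of at most $4/3$. The bins
of the pattern have $1,1,1$ and $2$ free slots. Three of these slots can take a
part of size $1+4\lambda$, and two can take a part of size $1+3\lambda/2$. If
$\lambda\leq2/3$, both values are at least $3\lambda$ and the general argument
applies.

If $x\geq11/3$, we use at most one slot in each bin, with $u=5\lambda\leq5$.
These slots offer a total size of $\frac45\sigma u=\frac43(x-1)\geq x-\frac19$
per large item. After discarding some of them we can apply
Lemma~\ref{lem:slots} with $d=1/9$ and $U=5$. The average remainder is at most
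$(46/9)^2/20<4/3$.

Now let $\lambda>2/3$ and $x<11/3$. We give each large item at most one slot,
and use the two kinds of slots in the ratio $3:2$. A slot of the first kind
takes a whole item. A slot of the second kind takes a part of size
$c=\min\{x,1+3\lambda/2\}$. If $\sigma\geq1$, every item gets a slot, and the
average remainder is $\frac25(x-c)\leq\frac25(\frac{11}3-2)<\frac43$. If
$\sigma<1$, we use all slots. Since $x\geq\lambda x$ and
$c\geq\lambda\min\{x,5/2\}$, the size that they receive per large item is
\[
\sigma\cdot\frac{3x+2c}5\geq\frac{(x-1)(3x+2\min\{x,5/2\})}{15}\geq x-\frac43 .
\]
The last inequality is equivalent to $(x-2)^2\geq0$ if $x\leq5/2$, and to
$3x^2-13x+15\geq0$ otherwise. The latter polynomial has no real roots.

\subsection{The large items arrive first}
\label{sec:large}

We will define $P_x$ so that the large block occupies at most $4qx/(3k)$ bins,
which is (a). By (\ref{eq:union}), we may then open $4py/(3k)$ new bins. These
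hold $4py/3$ small items, $k$ to a bin, so we are done if $y\geq3/4$. Assume
$y<3/4$. We must show that the bins of the large block can take
$p(1-4y/3)=DH$ small items, where
\begin{equation}
\label{eq:H}
H=\frac{3-4y}{3(1-y)}=1-\frac{y}{3(1-y)}\in(0,1).
\end{equation}

Let $k\geq4$; the case $k=3$ is treated in Section~\ref{sec:three}. We lay the
large items end to end and cut this row into segments of length $3k/4$, one for
each bin. A segment consists of at most $\lceil3k/4\rceil+1\leq k$ parts. Since
$x$ is rational, this packing is periodic, and $P_x$ is one period of it.

Write $e=k/4\geq1$, and let $f_i\leq k-1$ be the number of free slots in bin
$i$ of the block. There is at most one cut per bin, so
$q\geq\sum_i(k-f_i-1)$. Moreover $qx=\sum_i3e$. Therefore
\[
D=qx-q\leq\sum_i(f_i+1-e).
\]
Each bin has free space $e=ty$, where $t=e/y>e$. By Lemma~\ref{lem:absorb} it
suffices to prove
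\begin{equation}
\label{eq:bin}
a(f,t)\geq(f+1-e)H\qquad\mbox{for }f=0,\dots,4e-1,\quad\mbox{where }
H=1-\frac{e}{3(t-e)} .
\end{equation}

\paragraph{Case 1}
$t\geq f$. We have $a(f,t)=f\geq\max\{0,f+1-e\}$, and $0<H<1$.

\paragraph{Case 2}
$t\leq f-1$. We have $a(f,t)=t$ and $f+1-e\leq3e$, and
$t-3eH=(t-2e)^2/(t-e)\geq0$.

\paragraph{Case 3}
$t=f-1+g$ with $0<g<1$. Here $f+1-e=(t-e)+(2-g)$ and $t-e\leq3e-2+g$. Hence
\[
(f+1-e)H=f+1-\frac13\Big(4e+\frac{e(2-g)}{t-e}\Big)\leq f+1-\frac{\psi(e)}3,
\qquad\mbox{where }\psi(e)=4e+\frac{e(2-g)}{3e-2+g}.
\]
For $e\geq1$ we have $\psi'(e)=4-(2-g)^2/(3e-2+g)^2\geq0$. So
$\psi(e)\geq\psi(1)=3+3/(1+g)$, and $(f+1-e)H\leq f-1/(1+g)=a(f,t)$.

\medskip\noindent
This proves (\ref{eq:bin}).

\subsection{The large items arrive first and $k=3$}
\label{sec:three}

By the first paragraph of Section~\ref{sec:large}, we need a pattern with at
most $4x/9$ bins per large item which, for every $y<3/4$, can take $(x-1)H$
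small items per large item. We will put small items only into bins that contain
a single part. By Lemma~\ref{lem:absorb}, such bins with free space $ty$ take
at least $G(t):=a(2,t)$ small items on average. Note that $G(t)=t$ for
$t\leq1$, $G(t)=2$ for $t\geq2$, and
\begin{equation}
\label{eq:G}
G(t)\geq2-1/t\qquad\mbox{for all }t>0 .
\end{equation}

\paragraph{Case 1}
$1<x\leq3/2$. A fraction $(x-1)/2$ of the items is packed one to a bin. Each of
these bins has free space at least $3/2$ and takes two small items, which is
enough. If $x\leq4/3$, the other items are packed nine to four bins by
Lemma~\ref{lem:fit}. The number of bins per item is then
$\frac{x-1}2+\frac49\cdot\frac{3-x}2=\frac{5x+3}{18}\leq\frac{4x}9$. If
$x>4/3$, they are packed two to a bin, and we get
$\frac{x-1}2+\frac{3-x}4=\frac{x+1}4\leq\frac{4x}9$.

\paragraph{Case 2}
$3/2<x\leq9/4$. A fraction $\varphi=x/(3(3-x))\leq1$ of the items is packed one
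to a bin. Since $x>3/2$, Lemma~\ref{lem:fit} packs the other items into
completely full bins. This gives $\varphi+(1-\varphi)x/3=4x/9$ bins per item. A
bin with one item has free space at least $3/4$, so it takes at least $2-4y/3$
small items on average by (\ref{eq:G}). It remains to observe that
\[
\varphi\geq\tfrac35(x-1)\qquad\mbox{and}\qquad\tfrac35\big(2-\tfrac43y\big)\geq H .
\]
These inequalities are equivalent to $9x^2-31x+27\geq0$ and
$12y^2-10y+3\geq0$, and neither polynomial has a real root.

\paragraph{Case 3}
$9/4<x\leq3$. Let $\delta=3-x$ and $\alpha=4\delta/3\in[0,1)$. A fraction
$\alpha$ of the items is packed one to a bin, leaving free space $\delta$. From
each other item we cut off a part of size 1, and these parts are packed three
to a bin. The rest of such an item gets its own bin, leaving free space
$1+\delta$. This gives $1+(1-\alpha)/3=4x/9$ bins per item. We have to find
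room for $(2-\delta)H$ small items per large item.

Suppose $2y\leq1+\delta$. Then the bins take at least
$\alpha G(\delta/y)+2(1-\alpha)$ small items per large item. By (\ref{eq:H}),
this is enough if
\[
4\delta\,\big(2-G(\delta/y)\big)-3\delta\leq\frac{(2-\delta)y}{1-y}.
\]
If $y\leq\delta$, the left side is at most $4y-3\delta\leq y$ by (\ref{eq:G}),
and the right side is at least $y$. If $y>\delta$, the left side is
$5\delta-4\delta^2/y\leq25y/16$, and the right side is at least $2y$.

Finally, suppose $2y>1+\delta$. A bin with free space $1+\delta>4y/3$ takes one
whole small item and a third of another. Since $H$ is decreasing in $y$, we
have $H\leq2(1-2\delta)/(3(1-\delta))$. So it is enough that
\[
\frac43\Big(1-\frac{4\delta}3\Big)\geq(2-\delta)\cdot\frac{2(1-2\delta)}{3(1-\delta)},
\]
which simplifies to $\delta+2\delta^2\geq0$.

\medskip\noindent
Lemma~\ref{lem:main} and Theorem~\ref{th:main} are now proved. \hfill$\square$

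\section{Conclusions}

We have determined the optimal competitive ratio for packing splittable items
for every even $k\geq4$. For odd $k$ a gap of $4/(9k^2+3)$ remains. Any
improvement of the upper bound there must use a better lower bound on $\OPT$
than (\ref{eq:L}). We have not determined the optimal ratio for $k=2$;
Theorem~\ref{th:two} shows that it is strictly larger than for every other
value of $k$. Finally, our additive term comes from clearing denominators and
is large. It would be interesting to know how small it can be made.

\end{document}
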